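\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\m}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\G}{\mathcal G}
\newcommand{\Vh}{\mathbb V_h}

\title{\large\bf An Entropy Barrier for Fully Conservative Schemes for Euler Equations with Self-Gravitation: Impossibility and Sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves that the conservation laws and the entropy principle of a self-gravitating gas cannot be preserved together on a fixed mesh. A scheme that conserves mass and momentum, does not increase the total energy, and does not decrease the total entropy is inconsistent with the continuity equation: on arbitrarily fine meshes, it freezes certain smooth traveling waves. The result covers finite volume, finite difference and discontinuous Galerkin methods of any order on general meshes. It assumes that the entropy is evaluated by a positive quadrature, that the Poisson solver is symmetric and convergent, and that a time step depends continuously on its size. The main step uses the Ax--Schanuel theorem to show that discrete entropy maximizers are always isolated. A second barrier holds for nodal schemes with the minimum entropy principle. The first barrier is sharp: a scheme with all the required properties exists near every uniform state above the Jeans temperature, and none exists near the rest state at that temperature. An extension to van der Waals fluids with capillarity is also given.
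\end{abstract}

\section{Introduction}

In this paper, we study which physical laws a numerical method can preserve for the compressible Euler equations with self-gravitation, a basic model of astrophysical flows. On a periodic box $\Omega=\prod_{j=1}^d(\mathbb R/L_j\mathbb Z)$, $d\le3$, the equations read
\begin{equation}\label{eq:EP}
\U_t+\nabla\cdot\mathbf F(\U)=\mathbf S,\qquad \Delta\phi=4\pi G(\rho-\av\rho),
\end{equation}
with
\[
\U=\begin{pmatrix}\rho\\ \m\\ E\end{pmatrix},\qquad
\mathbf F=\begin{pmatrix}\m\\ \m\otimes\uu+p\,\mathbf I\\ (E+p)\uu\end{pmatrix},\qquad
\mathbf S=\begin{pmatrix}0\\ -\rho\nabla\phi\\ -\m\cdot\nabla\phi\end{pmatrix}.
\]
Here $\av{\cdot}$ is the mean over $\Omega$, $\m=\rho\uu$, and $E=c_vp+\frac12\rho|\uu|^2$ with $c_v=1/(\gamma-1)$ and $\gamma>1$. The temperature is $\theta=p/\rho$, and the specific entropy is
\[
s=c_v\log\theta-\log\rho=c_v\log(p/\rho^\gamma).
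\]
Physical solutions conserve the mass $\av\rho$, the momentum $\av\m$, and the total energy $\av{E+\frac12\rho\phi}$. Their total entropy $\av{\rho s}$ does not decrease, and neither does the minimum of $s$.

Without gravity, the Godunov and Lax--Friedrichs schemes inherit all of these laws; see \cite{T86,T87,GP}. Entropy stable high-order methods are also available for a prescribed potential \cite{War,LGJZ}. Self-gravity is harder, because the energy is nonlocal and not convex. Jiang et al.\ \cite{JBGS} and Mullen, Hanawa and Gammie \cite{MHG} constructed \emph{fully conservative} schemes, which keep both momentum and total energy to round-off error. High-order methods aimed at energy conservation followed in \cite{ZXE,PCQX,STB}. Maier, Shadid and Tomas \cite{MST} combined a total energy balance with positivity and the minimum entropy principle. It has also been reported that exact energy conservation can badly damage the thermal evolution of gravity-dominated flows \cite[Appendix H]{Hop}. To our knowledge, it has remained open whether a fully conservative Eulerian scheme for \eqref{eq:EP} can satisfy an entropy principle, even at first order.

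Our objective is to answer this question. The answer is negative, and the results are the following.
\begin{enumerate}
\item No consistent scheme conserves mass and momentum while satisfying the total energy and entropy inequalities (Theorem \ref{thm:main} and Corollary \ref{cor:main}). This holds in every box if $d\le2$, and in every box with a single longest side if $d=3$. The failure occurs for smooth solutions without vacuum. Nothing is assumed about the form of the fluxes, source terms or stencils.
\item The mechanism is as follows. A uniformly moving gas cloud maximizes the entropy, at least locally, for given mass, momentum and energy. It can move because its translates are maximizers too. We prove that discrete maximizers are \emph{always} isolated, with no genericity assumption on the mesh or the parameters (Lemma \ref{lem:iso}). The discrete cloud therefore has nowhere to go.
\item Nodal schemes with the minimum entropy principle, in place of the entropy inequality, fail in the same way on moving polytropes (Theorem \ref{thm:mep}). This holds in every box, for all rational $\gamma\in(4/3,2)$, including $5/3$ and $7/5$.
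\item The first barrier is sharp. All the properties can be achieved near uniform states above the Jeans temperature (Theorem \ref{thm:sharp}). They can be achieved for all states once momentum conservation, the energy inequality or the entropy inequality is given up (Remark \ref{rem:two}).
\end{enumerate}

The pinning of a structure to a lattice is familiar as the Peierls--Nabarro effect. For Klein--Gordon equations, specially designed discretizations remove it \cite{SW}, so pinning cannot be taken for granted. The closest impossibility result we know is due to Dmitriev, Kevrekidis and Yoshikawa \cite{DKY}, who showed that standard nearest-neighbor discretizations of those equations cannot preserve both energy and momentum. Their result concerns a particular form of the scheme, whereas we use only global inequalities. The variational descriptions of isothermal and polytropic equilibria are classical \cite{LBW,Rein}.

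Section \ref{sec:aux} defines the class of schemes and proves the isolation lemma. Sections \ref{sec:ent} and \ref{sec:mep} establish the two barriers, and Section \ref{sec:sharp} shows sharpness. Section \ref{sec:con} concludes. Appendix \ref{app:K} treats van der Waals fluids.

\section{Auxiliary results}\label{sec:aux}

We choose units in which $4\pi G=1$, the reference mean density is $1$, and the longest side of the box is $L_1=2\pi$. The (isothermal) Jeans temperature, which is $G\av\rho L_1^2/\pi$ in physical units, then equals $1$.

\subsection{Traveling equilibria}

Let $\G\rho$ be the zero-mean solution of $\Delta\phi=\rho-\av\rho$. Then $\G\rho(x)=\av{g(x-\cdot)\rho}$, where $g$ is bounded for $d=1$, has a logarithmic singularity for $d=2$, and is $O(|x|^{-1})$ for $d=3$. Since $g\in L^1$, the operator $\G$ maps weak-$*$ convergent sequences in $L^\infty$ to uniformly convergent ones. The gravitational energy is
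\[
W(\rho)=\tfrac12\av{\rho\,\G\rho}=-\tfrac12\sum_{k\ne0}|\hat\rho_k|^2/|k|^2\le0 .
\]
A pair $(\rho,p)$ is an \emph{equilibrium} if $\nabla p=-\rho\nabla\G\rho$. It is \emph{isothermal} if $p=\theta\rho$ with $\theta$ constant. For $\V\in\mathbb R^d$, set
\[
\U_\V[\rho,p]=\big(\rho,\ \rho\V,\ c_vp+\tfrac12\rho|\V|^2\big)^\top .
\]
For a $C^1$ equilibrium, $\U_\V[\rho,p](x-\V t)$ solves \eqref{eq:EP}. Advecting such an equilibrium is a standard test of fully conservative schemes \cite{JBGS,MHG}. The frozen profile $\U_\V[\rho,p](x)$, on the other hand, violates the continuity equation unless $\V\cdot\nabla\rho\equiv0$. If $\rho$ is not constant, this exception concerns only a proper subspace of velocities.

\subsection{Discrete states and schemes}\label{sec:class}

Consider a sequence of partitions of $\Omega$ into cells $K$ of diameter at most $h\to0$. Each cell carries a quadrature rule whose weights sum to $|K|$ and satisfy $w_i\ge\kappa|K|$, for a fixed $\kappa>0$. We split $K$ into sets of measure $w_i$ and identify a vector of nodal values with the corresponding step function. Quadrature sums then become integrals.

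On each cell we are given a linear space of nodal vectors that contains the constants, and $\Vh$ is the direct sum of these spaces. This includes finite volumes and finite differences (one node per cell), and discontinuous Galerkin (DG) spaces of any degree. The discretization is called \emph{nodal} if $\Vh$ contains all nodal vectors. A state $\U\in\Vh^{d+2}$ is \emph{admissible} if $\rho>0$ and $p>0$ at all nodes.

The Poisson solver is any linear map $\G_h:\Vh\to\Vh$ such that
\begin{equation}\label{eq:solver}
\av{v\,\G_h\rho}=\av{\rho\,\G_hv},\qquad \|\G_h\rho-\G\rho\|_\infty\le\varepsilon_h\|\rho\|_\infty,\qquad \varepsilon_h\to0 .
\end{equation}
One example is the projection of the exact potential onto $\Vh$. Another is the inverse of the $(2d+1)$-point Laplacian $\Delta_h$ on a uniform Cartesian mesh. Indeed, the symbol of $-\Delta_h$ tends to $|k|^2$ and is at least $4|k|^2/\pi^2$ on the mesh frequencies. Since $\sum_{k\ne0}|k|^{-4}<\infty$, the discrete Green function tends to $g$ in $L^2$, which gives \eqref{eq:solver}. We define
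\[
W_h(\rho)=\tfrac12\av{\rho\,\G_h\rho},\qquad \mathcal H_h(\U)=\av E+W_h(\rho),\qquad \mathcal S_h(\U)=\av{\rho s}.
\]

A \emph{numerical solution} is a continuous curve $t\mapsto\U_h(t)$ of admissible states, and a \emph{scheme} assigns one to each admissible datum. Semi-discrete methods have this form. So does an explicit or implicit one-step method $\U^{n+1}=\Phi(\U^n,\Delta t)$, provided that $\Phi$ is continuous in $\Delta t$ and $\Phi(\U,0)=\U$: we join the time levels by $\U_h(t)=\Phi(\U^n,t-t_n)$. Properties that hold under an upper bound on $\Delta t$ then hold along the whole curve. We consider the following ones:
\begin{itemize}
\item[(P1)] $\av{\rho_h(t)}$ and $\av{\m_h(t)}$ are constant;
\item[(P2)] $\mathcal H_h(\U_h(t))\le\mathcal H_h(\U_h(0))$;
\item[(P3)] $\mathcal S_h(\U_h(t))\ge\mathcal S_h(\U_h(0))$;
\item[(P4)] $\min s(\U_h(t))\ge\min s(\U_h(0))$.
\end{itemize}
Energy conservation implies (P2), and a cell entropy inequality implies (P3).

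A scheme is \emph{consistent} if, whenever numerical solutions converge uniformly on $\Omega\times[0,T]$ as $h\to0$ to a smooth function with positive density and pressure, the limit satisfies $\rho_t+\nabla\cdot\m=0$. This is a weak form of the conclusion of the Lax--Wendroff theorem \cite{LW}, and it concerns only the mass equation.

\subsection{Properties of admissible states}

For $\tau>0$, define
\begin{equation}\label{eq:J}
\Theta_{h,\tau}(\rho)=\tau-W_h(\rho)/c_v,\qquad J_{h,\tau}(\rho)=c_v\log\Theta_{h,\tau}(\rho)-\av{\rho\log\rho}.
\end{equation}
We write $\Theta_\tau$ and $J_\tau$ for the same expressions with $W$ in place of $W_h$.

\begin{lemma}\label{lem:jensen}
Let $\U$ be admissible, with $\av\rho=1$, $\av\m=\V$ and $\mathcal H_h(\U)\le c_v\tau+\frac12|\V|^2$. Then $\mathcal S_h(\U)\le J_{h,\tau}(\rho)$, with equality if and only if $\U=\U_\V[\rho,\Theta_{h,\tau}(\rho)\rho]$.
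\end{lemma}

\begin{proof}
We have $\av E=c_v\av{\rho\theta}+\frac12\av{\rho|\uu-\V|^2}+\frac12|\V|^2$. Hence $\av{\rho\theta}\le\Theta_{h,\tau}(\rho)$, and equality forces $\uu=\V$. Jensen's inequality gives $\av{\rho\log\theta}\le\log\av{\rho\theta}$, with equality only for constant $\theta$.
\end{proof}

\begin{lemma}[Trapping]\label{lem:trap}
Let $\Psi_1,\dots,\Psi_q$ be continuous near a point $\U^*$ of a finite-dimensional space. Suppose that $\U^*$ is isolated in $\{\U:\Psi_l(\U)\le\Psi_l(\U^*)\ \forall l\}$. Then for every $r>0$ there is a neighborhood of $\U^*$ such that every continuous curve starting in it, and satisfying $\Psi_l(\U(t))\le\Psi_l(\U(0))$ for all $l$, stays within distance $r$ of $\U^*$. In particular, such a curve is constant if it starts at $\U^*$.
\end{lemma}

\begin{proof}
We may take $r$ small. If the claim fails, curves with $\U_n(0)\to\U^*$ reach the sphere of radius $r$ about $\U^*$. A limit point of the crossing points satisfies $\Psi_l\le\Psi_l(\U^*)$ for all $l$, which contradicts isolation.
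\end{proof}

\subsection{Isolation of critical points}

We use two published results.

\medskip\noindent\textbf{Curve selection} \cite{Loj}. \emph{If $\rho^0$ is a non-isolated point of a real analytic set $\Sigma$, there is a real analytic arc with $\rho(0)=\rho^0$ and $\rho(t)\in\Sigma\setminus\{\rho^0\}$ for small $t>0$.}

\medskip\noindent\textbf{Ax--Schanuel theorem} \cite{Ax}. \emph{If $y_1,\dots,y_r\in t\,\mathbb C[[t]]$, $r\ge1$, are linearly independent over $\mathbb Q$, then the field $\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.}

\medskip
In the next lemma, products, quotients and logarithms of vectors are taken componentwise, and $\av v=\sum_iw_iv_i$ with arbitrary weights $w_i>0$.

\begin{lemma}[Isolation]\label{lem:iso}
Let $\rho^0\in(0,\infty)^N$, let $Z\subset\mathbb R^N$ be a linear subspace, and let $R$ be a rational map from $\mathbb R^N$ to $\mathbb R^N$ that is regular at $\rho^0$. Then $\rho^0$ is not an accumulation point of
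\[
\Sigma=\big\{\rho\in\rho^0+Z:\ \av{(\log\rho-R(\rho))\,v}=0\quad\forall v\in Z\big\}.
\]
\end{lemma}

\begin{proof}
Suppose otherwise. Then $\rho^0\in\Sigma$, and there is a non-constant analytic arc $\rho(t)$ in $\Sigma$ with $\rho(0)=\rho^0$. We regard it as a vector of power series and put $y(t)=\log(\rho(t)/\rho^0)$. Define
\[
\mathcal N=\{n\in\mathbb Z^N: n\cdot y(t)\equiv0\},\qquad Y=\{\xi\in\mathbb R^N:n\cdot\xi=0\ \ \forall n\in\mathcal N\}.
\]
Then $y(t)\in Y$, and $r:=\dim Y\ge1$ is the dimension of the $\mathbb Q$-span of $y_1,\dots,y_N$. Let $\mathbb F=\mathbb C(\rho_1(t),\dots,\rho_N(t))$, and let $k$ be its transcendence degree over $\mathbb C$. The Ax--Schanuel theorem, applied to a $\mathbb Q$-basis chosen among the $y_i$, gives
\begin{equation}\label{eq:lower}
\operatorname{trdeg}_{\mathbb C}\mathbb F(y_1,\dots,y_N)\ge r+1 .
\end{equation}

Next we bound this degree from above. Let $\mathcal L:Y\to Z^*$ be the map $(\mathcal L\xi)(v)=\av{\xi v}$, and let $\ell$ be its rank. Since the arc lies in $\Sigma$,
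\[
(\mathcal Ly(t))(v)=\av{(R(\rho(t))-R(\rho^0))\,v}\in\mathbb F\qquad\forall v\in Z .
\]
Thus, in suitable linear coordinates on $Y$, $\ell$ of the $r$ coordinates of $y(t)$ belong to $\mathbb F$. It follows that
\begin{equation}\label{eq:upper}
\operatorname{trdeg}_{\mathbb C}\mathbb F(y_1,\dots,y_N)\le k+r-\ell .
\end{equation}

We claim that $k\le\ell$. The polynomials vanishing on the arc form a prime ideal. Its zero set $X\subset\mathbb C^N$ is irreducible, has dimension $k$, and contains $\rho^0$. The ideal contains the affine equations of $\rho^0+Z$ and, for each $n\in\mathcal N$, the polynomial
\[
\prod_{n_i>0}(\rho_i/\rho_i^0)^{n_i}-\prod_{n_i<0}(\rho_i/\rho_i^0)^{-n_i}.
\]
The differential of this polynomial at $\rho^0$ is $v\mapsto n\cdot(v/\rho^0)$. So the Zariski tangent space of $X$ at $\rho^0$ lies in the complexification of $T=\{v\in Z:v/\rho^0\in Y\}$. This tangent space has dimension at least $\dim X$, whence $k\le\dim T$. The map $v\mapsto\mathcal L(v/\rho^0)$ is injective on $T$, because $\av{v^2/\rho^0}>0$ for $v\ne0$. Therefore $k\le\dim T\le\ell$, and \eqref{eq:upper} contradicts \eqref{eq:lower}.
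\end{proof}

\section{The barrier for entropy stable schemes}\label{sec:ent}

We first construct discrete local maximizers of the entropy that approximate a non-constant equilibrium. We then show that no scheme can move them. For $0<\lambda<1<\Lambda$, let
\[
B=\{\rho\in L^\infty(\Omega):\ \lambda\le\rho\le\Lambda,\ \av\rho=1\},\qquad B_h=B\cap\Vh,
\]
and write $[z]=\min\{\Lambda,\max\{\lambda,z\}\}$. By \eqref{eq:solver}, $\Theta_{h,\tau}\ge\tau-o(1)$ on $B_h$. So $J_{h,\tau}$ attains its maximum on $B_h$ when $h$ is small.

\subsection{Convergence of discrete maximizers}

\begin{lemma}\label{lem:comp}
Let $h_n\to0$ and $\tau_n\to\tau>0$, and let $\rho_n$ maximize $J_{h_n,\tau_n}$ on $B_{h_n}$. Then a subsequence converges uniformly to a maximizer $\rho$ of $J_\tau$ on $B$. Moreover, for some $\mu\in\mathbb R$,
\begin{equation}\label{eq:clip}
\rho=\big[\exp\big(\mu-\G\rho/\Theta_\tau(\rho)\big)\big].
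\end{equation}
\end{lemma}

\begin{proof}
Along a subsequence, $\rho_n$ converges weak-$*$ to some $\rho\in B$. By \eqref{eq:solver}, $\G_{h_n}\rho_n\to\G\rho$ uniformly. Hence $\psi_n:=\G_{h_n}\rho_n/\Theta_{h_n,\tau_n}(\rho_n)$ converges uniformly to the continuous function $\psi:=\G\rho/\Theta_\tau(\rho)$.

The constraints are linear, so there is a multiplier $\mu_n$ such that
\begin{equation}\label{eq:VI}
\av{(\log\rho_n+\psi_n-\mu_n)(\sigma-\rho_n)}\ge0\qquad\text{for all }\sigma\in\mathbb V_{h_n}\text{ with }\lambda\le\sigma\le\Lambda .
\end{equation}
Fix a cell $K$, let $\psi_K$ be the mean of $\psi_n$ on $K$, and set $c=[e^{\mu_n-\psi_K}]$. By the definition of $c$, we have $(\log c+\psi_K-\mu_n)(\rho_n-c)\ge0$ on $K$. Take $\sigma=c$ on $K$ and $\sigma=\rho_n$ elsewhere in \eqref{eq:VI}. This yields
\[
\frac1\Lambda\int_K(\rho_n-c)^2\le\int_K(\log\rho_n-\log c)(\rho_n-c)\le\omega_n\int_K|\rho_n-c|,
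\]
where $\omega_n=\max_K\sup_K|\psi_n-\psi_K|\to0$. By the Cauchy--Schwarz inequality and $w_i\ge\kappa|K|$, we obtain $\sup_K|\rho_n-c|\le\Lambda\omega_n/\sqrt\kappa$. Therefore $\rho_n-[e^{\mu_n-\psi}]\to0$ uniformly. Since $\av{\rho_n}=1$ and $\lambda<1<\Lambda$, the numbers $\mu_n$ are bounded. A further subsequence gives uniform convergence and \eqref{eq:clip}.

Finally, let $\sigma\in B$. Its cell averages $\sigma_n\in B_{h_n}$ converge to $\sigma$ in $L^1$ and are bounded. Passing to the limit in $J_{h_n,\tau_n}(\sigma_n)\le J_{h_n,\tau_n}(\rho_n)$ gives $J_\tau(\sigma)\le J_\tau(\rho)$.
\end{proof}

\subsection{Non-constant maximizers inside the constraint set}

In three dimensions the entropy has no global maximum, because of the gravothermal catastrophe \cite{LBW}. We therefore need local maximizers, and find them near the Jeans temperature.

\begin{lemma}\label{lem:thr}
Assume $L_j<2\pi$ for $2\le j\le d$. There is $\delta_0\in(0,\frac12]$ such that $J_1(\rho)<J_1(1)=0$ whenever $\av\rho=1$ and $0<\|\rho-1\|_\infty\le\delta_0$.
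\end{lemma}

\begin{proof}
Let $f=\rho-1$ and $\delta=\|f\|_\infty\le\frac12$. After a shift in $x_1$, we may write
\[
f=a\cos x_1+f_2,\qquad f_2=b\cos2x_1+f_3,
\]
where $f_3$ is orthogonal to $1$, $\cos x_1$, $\sin x_1$ and $\cos2x_1$. Then $|a|\le2\delta$ and $|f_2|\le3\delta$. With $P=a^4+\av{f_2^2}$, expanding the powers of $f$ gives
\[
\av{f^3}=\tfrac34a^2b+O(\delta P),\qquad \av{f^4}=\tfrac38a^4+O(\delta P).
\]
By the assumption on the box, all frequencies of $f_3$ satisfy $|k|^2\ge\nu$ for a fixed $\nu>1$. Hence
\[
\tfrac12\av{f^2}+W(\rho)\ge\tfrac3{16}b^2+\tfrac12(1-\nu^{-1})\av{f_3^2}.
\]
Taylor's formula gives $\av{\rho\log\rho}=\frac12\av{f^2}-\frac16\av{f^3}+\frac1{12}\av{f^4}+O(\delta\av{f^4})$. Combining these relations,
\[
\av{\rho\log\rho}+W(\rho)\ge\tfrac1{32}\big((a^2-2b)^2+2b^2\big)+\tfrac12(1-\nu^{-1})\av{f_3^2}-C\delta P .
\]
The first two terms on the right are at least a fixed positive multiple of $P$. So the right side is nonnegative for small $\delta$. As $W(\rho)<0$, we conclude that $J_1(\rho)<-W(\rho)-\av{\rho\log\rho}\le0$.
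\end{proof}

From now on in this section, we assume one of two settings:
\begin{itemize}
\item[(a)] $d\le2$, the box is arbitrary, and $\tau\in(0,1)$ is arbitrary;
\item[(b)] $d\le3$, $L_j<2\pi$ for $j\ge2$, $\delta\in(0,\delta_0]$ is arbitrary, and $\tau<1$ is sufficiently close to $1$, depending on $\delta$ and on the discretization.
\end{itemize}

\begin{lemma}\label{lem:int}
One can choose $\lambda$, $\Lambda$ and a subsequence of meshes with the following property. There are maximizers $\rho_h^*$ of $J_{h,\tau}$ on $B_h$ with $\lambda<\rho_h^*<\Lambda$ that converge uniformly to a smooth, positive, non-constant function $\rho^*$. With $\theta^*=\Theta_\tau(\rho^*)$, the pair $(\rho^*,\theta^*\rho^*)$ is an equilibrium. In case (b), $\|\rho^*-1\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
For any $\lambda$ and $\Lambda$, Lemma \ref{lem:comp} provides a uniform limit $\rho^*$ that maximizes $J_\tau$ on $B$. It is not constant, because $\tau<1$ and
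\[
J_\tau(1+\epsilon\cos x_1)-J_\tau(1)=\tfrac14(\tau^{-1}-1)\epsilon^2+O(\epsilon^4).
\]
It suffices to arrange that $\lambda<\min\rho^*$ and $\max\rho^*<\Lambda$. Then $\lambda<\rho_h^*<\Lambda$ for small $h$, and \eqref{eq:clip} becomes $\log\rho^*+\G\rho^*/\theta^*=\mu$. Elliptic regularity shows that $\rho^*$ is smooth, and differentiation gives the equilibrium equation.

\emph{Case (a).} Put $H=\av{\rho^*\log\rho^*}\ge0$. Since $d\le2$, we have $\av{e^{\alpha|g|}}<\infty$ for some $\alpha>0$. The inequality $\rho z\le\rho\log\rho-\rho+e^z$, with $z=\alpha|g(x-\cdot)|$, gives $\|\G\rho^*\|_\infty\le C(1+H)$. From $J_\tau(\rho^*)\ge J_\tau(1)$ we then obtain
\[
H\le c_v\log\big(1+C(1+H)/\tau\big).
\]
So $H$ is bounded, and $\|\G\rho^*\|_\infty\le C_\tau$ with $C_\tau$ independent of $\lambda$ and $\Lambda$. Because $\theta^*\ge\tau$, any two values of the exponential in \eqref{eq:clip} differ by a factor of at most $M=e^{2C_\tau/\tau}$. Because $\av{\rho^*}=1$, this exponential takes the value $1$. Thus it lies in $[1/M,M]$, and we choose $\lambda=1/(2M)$ and $\Lambda=2M$.

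\emph{Case (b).} Take $\lambda=1-\delta$ and $\Lambda=1+\delta$. We claim that, if $h$ and $|\tau-1|$ are small, every maximizer of $J_{h,\tau}$ on $B_h$ satisfies $\|\rho-1\|_\infty\le\delta/2$. Otherwise Lemma \ref{lem:comp}, with $\tau_n\to1$, produces a maximizer of $J_1$ on $B$ different from $1$. This contradicts Lemma \ref{lem:thr}. Fixing such a $\tau<1$ and letting $h\to0$ gives $\|\rho^*-1\|_\infty\le\delta/2$.
\end{proof}

\subsection{Pinning and inconsistency}

\begin{theorem}\label{thm:main}
Let $\gamma>1$, consider any discretization as in Section \ref{sec:class}, and assume (a) or (b). There are a smooth, positive, non-constant isothermal equilibrium $(\rho^*,\theta^*\rho^*)$ and a subsequence of meshes with the following property. For every $\V\in\mathbb R^d$, there are admissible states $\U_h^*$ that converge uniformly to $\U_\V[\rho^*,\theta^*\rho^*]$, such that:
\begin{itemize}
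\item[(i)] every numerical solution that starts at $\U_h^*$ and satisfies (P1)--(P3) is constant in time;
\item[(ii)] for each $r>0$, there is a neighborhood of $\U_h^*$ such that every numerical solution that starts in it and satisfies (P1)--(P3) stays within distance $r$ of $\U_h^*$ for all time.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\rho_h^*$ from Lemma \ref{lem:int}, and set
\[
\U_h^*=\U_\V[\rho_h^*,\Theta_{h,\tau}(\rho_h^*)\rho_h^*].
\]
Each component of $\U_h^*$ is a constant multiple of $\rho_h^*$, so $\U_h^*\in\Vh^{d+2}$. It is admissible and converges uniformly as stated. Its mass is $1$, its momentum is $\V$, its energy is $c_v\tau+\frac12|\V|^2$, and its entropy is $J_{h,\tau}(\rho_h^*)$.

Let $\U$ be close to $\U_h^*$, with the same mass and momentum, no larger energy, and no smaller entropy. Its density $\rho$ lies in $B_h$ and satisfies $\lambda<\rho<\Lambda$. By Lemma \ref{lem:jensen},
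\[
J_{h,\tau}(\rho_h^*)\le\mathcal S_h(\U)\le J_{h,\tau}(\rho)\le J_{h,\tau}(\rho_h^*).
\]
So $\rho$ is a maximizer at which neither bound is active. Consequently,
\[
\big\langle\big(\log\rho+\G_h\rho/\Theta_{h,\tau}(\rho)\big)v\big\rangle=0\qquad\text{for all }v\in\Vh\text{ with }\av v=0 .
\]
The map $\rho\mapsto\G_h\rho/\Theta_{h,\tau}(\rho)$ is rational and regular at $\rho_h^*$. By Lemma \ref{lem:iso}, $\rho=\rho_h^*$ if $\U$ is close enough to $\U_h^*$. The equality case of Lemma \ref{lem:jensen} then gives $\U=\U_h^*$.

Both assertions now follow from Lemma \ref{lem:trap}, applied to $\pm\av\rho$, the components of $\pm\av\m$, $\mathcal H_h$, and $-\mathcal S_h$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $d\le2$, or that $d=3$ and the box has a single longest side. Then no consistent scheme satisfies (P1)--(P3). If the box has a single longest side, this is true even when the properties are required only in an arbitrarily small, fixed $L^\infty$ neighborhood of the rest state with $\rho=\theta=1$.
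\end{corollary}

\begin{proof}
Choose $\V$ with $\V\cdot\nabla\rho^*\not\equiv0$. The numerical solutions starting at $\U_h^*$ converge uniformly to the frozen profile $\U_\V[\rho^*,\theta^*\rho^*](x)$. It is smooth and has positive density and pressure, but $\rho_t+\nabla\cdot\m=\V\cdot\nabla\rho^*\not\equiv0$. For the last statement, use setting (b) and take $\delta$, $1-\tau$ and $|\V|$ small.
\end{proof}

\begin{remark}
The exact solution has density $\rho^*(x-\V t)$, so the scheme also fails to converge. Viscosity and heat conduction do not help, since they vanish on these waves and leave (P1)--(P3) unchanged. On a Cartesian mesh, a scheme that keeps planar data planar acts on them as a one-dimensional scheme. For such schemes, setting (a) also covers the three-dimensional cube.
\end{remark}

\begin{remark}
The theorem concerns exact inequalities. It gives no lower bound on the size of the neighborhood in (ii), which may be very small for a well-resolved wave. It does not assert that every approximation of the initial profile is frozen. What it excludes is a scheme that is consistent and satisfies (P1)--(P3) for all data.
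\end{remark}

\section{The barrier for the minimum entropy principle}\label{sec:mep}

Invariant-domain-preserving methods enforce (P4) at the nodes. In this section the discretization is nodal, and we assume in addition that
\begin{equation}\label{eq:neg}
\av{v\,\G_hv}<0\qquad\text{for all }0\ne v\in\Vh\text{ with }\av v=0 .
\end{equation}
Both solvers mentioned after \eqref{eq:solver} have this property. Fix $A>0$, put $\beta=c_v\gamma A$, and define
\[
\mathcal F_h(\rho)=c_vA\av{\rho^\gamma}+W_h(\rho),\qquad \mathcal F(\rho)=c_vA\av{\rho^\gamma}+W(\rho).
\]
We now take $\lambda=0$ in the definitions of $B$ and $B_h$.

\begin{lemma}\label{lem:poly}
Let $\gamma\in(4/3,2)$ be rational, and let $\gamma A<1$. If $\Lambda$ is large and then $h$ is small, $\mathcal F_h$ has finitely many minimizers on $B_h$, and they satisfy $\rho<\Lambda/2$. A subsequence of minimizers converges uniformly to a non-constant $\rho^*\in C^1$, and $(\rho^*,A(\rho^*)^\gamma)$ is an equilibrium.
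\end{lemma}

\begin{proof}
For $d\le3$ we have $|g(x)|\le C|x|^{-d/3}$. Splitting the convolution at $|x|=\Lambda^{-1/d}$ gives $\|\G\rho\|_\infty\le C\Lambda^{1/3}$ on $B$. So $\|\G_h\rho\|_\infty\le C_0\Lambda^{1/3}$ on $B_h$ once $\varepsilon_h\Lambda\le1$, with $C_0$ independent of $\Lambda$. A minimizer satisfies, for some multiplier $\mu$,
\begin{equation}\label{eq:KKT}
\beta\rho^{\gamma-1}=\min\{\beta\Lambda^{\gamma-1},\ (\mu-\G_h\rho)_+\}.
\end{equation}
There is a node with $\rho\le1$ and a node with $\rho\ge1$, so $|\mu-\beta|\le C_0\Lambda^{1/3}$. Since $\gamma-1>1/3$, for large $\Lambda$ we have
\[
\mu-\G_h\rho\le\beta+2C_0\Lambda^{1/3}<\beta(\Lambda/2)^{\gamma-1}.
\]
Hence $\rho<\Lambda/2$.

To prove finiteness, fix the set $I$ of nodes where $\rho>0$. Write $\gamma-1=a/b$ with integers $0<a<b$. Set $\rho_i=z_i^b$ for $i\in I$, and $\rho_i=0$ otherwise. Then \eqref{eq:KKT} gives the polynomial system
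\begin{equation}\label{eq:sys}
\beta z_i^a+(\G_h\rho)_i=\mu\quad(i\in I),\qquad\av\rho=1 .
\end{equation}
Consider any \emph{complex} solution $(z,\mu)$. Fix a real vector $\sigma$ supported in $I$ with $\av\sigma=1$, and let $\zeta=\rho-\sigma$. Multiply the $i$th equation by $w_i\bar\zeta_i$ and sum. The term with $\mu$ vanishes, and \eqref{eq:neg} yields
\[
c\|\zeta\|^2\le-\av{\bar\zeta\,\G_h\zeta}\le C\|\zeta\|\,(1+\|\zeta\|^{\gamma-1}),
\]
with positive constants that may depend on $h$. As $\gamma-1<1$, the complex solution set of \eqref{eq:sys} is bounded. A bounded complex algebraic set is finite, and there are finitely many choices of $I$.

Along a subsequence, the minimizers converge weak-$*$, their potentials converge uniformly, and $\mu$ converges. By \eqref{eq:KKT}, the minimizers converge uniformly to a function with $\beta(\rho^*)^{\gamma-1}=(\mu-\G\rho^*)_+$. Since $\G\rho^*\in C^1$ and $1/(\gamma-1)>1$, we have $\rho^*\in C^1$. Differentiation gives $\nabla(A(\rho^*)^\gamma)=-\rho^*\nabla\G\rho^*$. Comparison with cell averages, as in Lemma \ref{lem:comp}, shows that $\rho^*$ minimizes $\mathcal F$ on $B$. It is not constant, because
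\[
\mathcal F(1+\epsilon\cos x_1)-\mathcal F(1)=\tfrac14(\gamma A-1)\epsilon^2+O(\epsilon^4).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:mep}
Let $d\le3$, let the box be arbitrary, let $\gamma\in(4/3,2)$ be rational, and let $0<\gamma A<1$. Consider a nodal discretization satisfying \eqref{eq:neg}, with $\rho^*$ and the subsequence of meshes from Lemma \ref{lem:poly}. For every $\V$, there are admissible data $\U_h^0$ such that all numerical solutions starting at $\U_h^0$ and satisfying (P1), (P2) and (P4) obey
\[
\sup_{t\ge0}\big\|\U_h(t)-\U_\V[\rho^*,A(\rho^*)^\gamma]\big\|_\infty\to0\qquad\text{as }h\to0 .
\]
If $\V\cdot\nabla\rho^*\not\equiv0$, this limit violates the continuity equation.
\end{theorem}

\begin{proof}
Let $\rho_h^*$ be the convergent minimizers, and let $\U_h^*=\U_\V[\rho_h^*,A(\rho_h^*)^\gamma]$. This state may contain vacuum. We therefore use the admissible data $\U^\epsilon=\U_\V[\rho^\epsilon,A(\rho^\epsilon)^\gamma]$, where $\rho^\epsilon=(1-\epsilon)\rho_h^*+\epsilon$. For a numerical solution starting at $\U^\epsilon$, (P4) gives $p\ge A\rho^\gamma$ at all nodes, while (P1) and (P2) give
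\begin{equation}\label{eq:defect}
\tfrac12\av{\rho|\uu-\V|^2}+c_v\av{p-A\rho^\gamma}+\mathcal F_h(\rho)\le\mathcal F_h(\rho^\epsilon).
\end{equation}
Fix $h$. Choose $0<r\le\min\{h,\Lambda/2\}$ such that no other minimizer lies within distance $r$ of $\rho_h^*$ in the maximum norm.

Suppose that, for a sequence $\epsilon\to0$, numerical solutions reach states at distance $r$ from $\U_h^*$. The densities of these states lie in $B_h$, and the right side of \eqref{eq:defect} tends to $\min_{B_h}\mathcal F_h$. So the first two terms in \eqref{eq:defect}, which are nonnegative, tend to zero, and the densities tend to $\rho_h^*$. Since $|\m-\rho\V|^2\le\Lambda\rho|\uu-\V|^2$ and
\[
E=c_vp+\tfrac12\rho|\uu-\V|^2+\m\cdot\V-\tfrac12\rho|\V|^2,
\]
the states themselves tend to $\U_h^*$. This is a contradiction. Hence, for some $\epsilon>0$, every numerical solution starting at $\U_h^0=\U^\epsilon$ stays within distance $r\le h$ of $\U_h^*$. Letting $h\to0$ completes the proof.
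\end{proof}

\section{Sharpness of the entropy barrier}\label{sec:sharp}

We now show that the obstruction disappears near uniform states above the Jeans temperature. Consider a uniform Cartesian mesh with spacings $h_j\le h$. Let $D_j$ and $M_j$ be the forward difference quotient and the forward two-point average in direction $j$. Let $D_j^-$ and $M_j^-$ be their backward versions, and put $D_j^0=M_j^-D_j$. We use the semi-discrete scheme
\begin{equation}\label{eq:scheme}
\frac{d\U}{dt}+\sum_jD_j^-\widehat{\mathbf F}_j=\widehat{\mathbf S},\qquad
\widehat{\mathbf F}_j=M_j\mathbf F_j(\U)-hD_j\U,\qquad\Delta_h\phi=\rho-\av\rho .
\end{equation}
The source terms are those of \cite{MHG}. With $\widehat F_j^\rho$ denoting the numerical mass flux, they are
\[
\widehat S^\rho=0,\qquad\widehat S^{m_j}=-\rho D_j^0\phi,\qquad\widehat S^E=-\sum_jM_j^-\big(\widehat F_j^\rho D_j\phi\big).
\]

\begin{theorem}\label{thm:sharp}
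The scheme \eqref{eq:scheme} is consistent and conserves mass, momentum and total energy. Let $\U_0$ be a uniform state with density $1$, any velocity, and temperature $\theta_0>1$. There are $\delta,h_0>0$ such that $d\mathcal S_h/dt\ge0$ whenever $h<h_0$ and $\|\U-\U_0\|_\infty\le\delta$.
\end{theorem}

\begin{proof}
Consistency follows by summation by parts against a smooth test function, and mass conservation is clear. Momentum is conserved because $\av{\rho D_j^0\phi}=\av{\Delta_h\phi\,D_j^0\phi}=0$. Energy is conserved because
\[
\frac{dW_h}{dt}=\av{\phi\rho_t}=\sum_j\av{\widehat F_j^\rho D_j\phi}=-\av{\widehat S^E}.
\]

Let $\eta=-\rho s$ and $\mathbf v=\eta'(\U)$. The momentum and energy components of $\mathbf v$ are $\uu/\theta$ and $-1/\theta$. Summation by parts gives $d\mathcal S_h/dt=I_1+I_2+I_3$, where
\[
I_1=-\sum_j\av{D_j\mathbf v\cdot M_j\mathbf F_j},\qquad I_2=h\sum_j\av{D_j\mathbf v\cdot D_j\U},\qquad I_3=-\av{\mathbf v\cdot\widehat{\mathbf S}}.
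\]
Write $\|Df\|^2=\sum_j\av{|D_jf|^2}$, and note that $h_j|D_j\U|\le2\delta$. Below, $C$ is independent of small $h$ and $\delta$.

As a function of $\mathbf v$, the flux $\mathbf F_j$ is the gradient of the entropy potential $m_j$; see \cite{T87}. Since $\av{D_jm_j}=0$, the error bound for the trapezoidal rule gives
\[
|I_1|\le C\sum_jh_j^2\av{|D_j\U|^3}\le C\delta h\|D\U\|^2 .
\]
The Hessian of $\eta$ is the positive definite form $(d\rho)^2/\rho+\rho|d\uu|^2/\theta+c_v\rho(d\theta)^2/\theta^2$. Let $Q$ be this form at $\U_0$, and put $\mathcal Q=\sum_j\av{Q(D_j\U)}$. Then $\mathcal Q\ge\|D\rho\|^2$, $\mathcal Q\ge c\|D\U\|^2$ with $c>0$, and
\[
I_2\ge h\mathcal Q-C\delta h\|D\U\|^2 .
\]
For the source term, the identity $M_j(ab)-M_ja\,M_jb=\frac14h_j^2D_ja\,D_jb$ gives
\begin{align*}
I_3&=\sum_j\big\langle D_j\phi\,\big(M_j(m_j/\theta)-\widehat F_j^\rho M_j(1/\theta)\big)\big\rangle\\
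&=\sum_j\big\langle D_j\phi\,\big(hD_j\rho\,M_j(1/\theta)+\tfrac14h_j^2D_jm_j\,D_j(1/\theta)\big)\big\rangle .
\end{align*}
Let $\nu_h$ be the smallest positive eigenvalue of $-\Delta_h$, so that $\nu_h\to1$. We have $\|D\phi\|\le\|D\rho\|/\nu_h$ and
\[
\sum_j\av{D_j\phi\,D_j\rho}=-\av{(\rho-\av\rho)^2}\ge-\|D\rho\|^2/\nu_h .
\]
Hence $I_3\ge-h\mathcal Q/(\theta_0\nu_h)-C\delta h\|D\U\|^2$. Adding the three estimates,
\[
\frac{d\mathcal S_h}{dt}\ge h\Big(1-\frac1{\theta_0\nu_h}-C\delta\Big)\mathcal Q .
\]
The right side is nonnegative for small $h$ and $\delta$, since $\theta_0>1$.
\end{proof}

In a box with a single longest side, Theorem \ref{thm:sharp} and Corollary \ref{cor:main} together show that, as a uniform gas at rest is cooled, the barrier first appears exactly at the Jeans temperature.

\begin{remark}\label{rem:two}
Any two of momentum conservation, energy conservation and (P3) can be achieved for all admissible states by a consistent, mass conserving, semi-discrete scheme.
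\begin{itemize}
\item The scheme \eqref{eq:scheme} conserves momentum and energy.
\item Take an entropy stable flux, and replace $\widehat S^E$ by $-\sum_jm_jD_j^0\phi$. Then $\mathbf v\cdot\widehat{\mathbf S}=0$, so momentum is conserved and (P3) holds.
\item Take the entropy conservative flux of \cite{Cha}. Its mass flux is $\rho_j^{\ln}M_ju_j$, where $\rho_j^{\ln}$ is the logarithmic mean of adjacent densities. In the spirit of \cite{War}, set $\widehat S^{m_j}=-M_j^-(\rho_j^{\ln}D_j\phi)$ and $\widehat S^E=\sum_ju_j\widehat S^{m_j}$. Then $\mathbf v\cdot\widehat{\mathbf S}=0$ and $\av{\widehat S^E}=-dW_h/dt$, so entropy and energy are conserved.
\end{itemize}
\end{remark}

\section{Conclusion}\label{sec:con}

We proved that a fully conservative fixed-mesh scheme for a self-gravitating gas cannot be both consistent and entropy stable, at any order of accuracy. The reason is that discrete entropy maximizers are isolated, while a moving equilibrium has to pass through a continuum of them. We obtained a similar barrier for the minimum entropy principle, and we located the onset of the first barrier at the Jeans temperature. A scheme must therefore relax one of the laws, or leave the class of Section \ref{sec:class}. Our results do not cover moving meshes, particle methods, random choice methods, schemes whose energy involves additional unknowns, or higher-order methods whose entropy is integrated exactly.

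\appendix
\section{Extension to van der Waals fluids with capillarity}\label{app:K}

The isothermal Navier--Stokes--Korteweg system is
\[
\rho_t+\nabla\cdot\m=0,\qquad\m_t+\nabla\cdot(\m\otimes\uu)+\nabla p(\rho)=\nabla\cdot\mathbb S(\nabla\uu)+\sigma\rho\nabla\Delta\rho,
\]
where $\mathbb S$ is a Newtonian viscous stress, possibly zero, and $\sigma>0$. The energy consistent methods of \cite{GMP} allow non-monotone pressures but do not conserve momentum. For $p=k\rho^\gamma$, the finite volume scheme analyzed in \cite{EGLOS} conserves mass and momentum and dissipates the energy
\[
\mathcal E_h=\av{|\m|^2/(2\rho)}+\mathcal F_h(\rho),\qquad\mathcal F_h(\rho)=\av{f(\rho)}+\tfrac\sigma2\|D\rho\|^2,
\]
where $p=\rho f'-f$. We show that no consistent scheme can do the same for the van der Waals law
\[
f(\rho)=\theta\rho\log\frac\rho{1-\rho}-a\rho^2,\qquad0<\rho<1,
\]
with constants $\theta,a>0$. We use the meshes of Section \ref{sec:sharp}. States $(\rho,\m)$ are now admissible if $0<\rho<1$, and the mean density is $\bar\rho\in(0,1)$.

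\begin{theorem}
If $f''(\bar\rho)+\sigma<0$, no consistent scheme conserves mass and momentum and satisfies $\mathcal E_h(t)\le\mathcal E_h(0)$.
\end{theorem}

\begin{proof}
Extend $f$ by $f(0)=0$ and $f(1)=+\infty$, and let $\rho_h$ minimize $\mathcal F_h$ subject to $\av\rho=\bar\rho$. Since $f'(0+)=-\infty$, we have $0<\rho_h<1$ and
\begin{equation}\label{eq:EL}
f'(\rho_h)-\sigma\Delta_h\rho_h=\mu_h .
\end{equation}
Evaluating at the extrema of $\rho_h$ gives $f'(\max\rho_h)\le\mu_h\le f'(\min\rho_h)$. The function $f'$ is bounded above on $(0,\bar\rho]$ and below on $[\bar\rho,1)$. It tends to $-\infty$ at $0$ and to $+\infty$ at $1$. So $\mu_h$ is bounded, $\rho_h$ stays in a fixed compact subset of $(0,1)$, and $\Delta_h\rho_h$ is bounded.

Since $\rho_h-\bar\rho=\G_h\Delta_h\rho_h$, \eqref{eq:solver} shows that a subsequence converges uniformly to a solution $\rho^*$ of $f'(\rho^*)-\sigma\Delta\rho^*=\mu$. It is smooth by elliptic regularity. Testing with $\bar\rho+\epsilon\cos x_1$ gives $\limsup\mathcal F_h(\rho_h)<f(\bar\rho)$, so $\rho^*$ is not constant.

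The logarithmic part of $f'$ is $\theta(\log\rho-\log(1-\rho))$, and the rest is rational. Apply Lemma \ref{lem:iso} to the doubled vector $(\rho,1-\rho)$, with $Z=\{(v,-v):\av v=0\}$. It shows that $\rho_h$ is isolated among the solutions of \eqref{eq:EL} with mean $\bar\rho$ and arbitrary multiplier, and hence among the minimizers.

For states with $\av\rho=\bar\rho$ and $\av\m=\bar\rho\V$,
\[
\mathcal E_h=\tfrac12\bar\rho|\V|^2+\tfrac12\av{\rho|\uu-\V|^2}+\mathcal F_h(\rho).
\]
By Lemma \ref{lem:trap}, the numerical solution starting at $(\rho_h,\rho_h\V)$ is constant in time. Its limit $(\rho^*,\rho^*\V)$ violates the continuity equation when $\V\cdot\nabla\rho^*\not\equiv0$.
\end{proof}

\end{document}
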